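\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cleveref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\AD}{\mathrm{AD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\id}{\mathrm{id}}

\title{Ultrapowers of determinacy models\\ and the next Suslin cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under determinacy, if $\kappa$ is a Suslin cardinal of uncountable cofinality, the Martin--Solovay construction shows that the next Suslin cardinal is at most the supremum of the ultrapowers of $\kappa$. For projective ordinals, the reverse inequality comes from Jackson's analysis of measures. Jackson, Sargsyan, and Steel identified measure bounding at the higher levels of other projective-like hierarchies as the missing step in their study of the cutpoints of $\HOD$. We prove the reverse inequality for every such $\kappa$ under $\AD^+$, allowing ultrafilters on arbitrary ordinals. It follows that the next Suslin cardinal is exactly the number of ultrafilters on $\kappa$. We also show that every Suslin cardinal is closed under the ultrapower by the club filter on $\omega_1$, so that no extender on the main branch of the associated iteration tree on $\HOD$ overlaps a Suslin cardinal. The proof uses genericity iterations of a coarse mouse in place of an analysis of measures. We leave open whether every Suslin cardinal is closed under every ultrapower.
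\end{abstract}

\section{Introduction}

Ultrapowers have long been the way to locate Suslin cardinals under determinacy. Martin and Solovay used ultrapowers of $\omega_1$ to build a tree on $\aleph_\omega$ for a complete $\Pi^1_2$ set. Kunen's analysis of the ultrafilters on $\omega_1$ shows that nothing is wasted: $\aleph_\omega$, the next Suslin cardinal after $\omega_1$, is the supremum of the ultrapowers of $\omega_1$. Jackson established the same relationship at each $\boldsymbol\delta^1_{2n+1}$ in the course of computing the projective ordinals \cite{jackson-proj}. These arguments run through the strong partition property and a detailed description of the ultrafilters involved, and such a description is available for only a short initial segment of the Suslin cardinals.

Inner model theory has supplied new reasons to want a general bound. Goldberg, Sargsyan, and Siskind \cite{GSS} proved that in $L(\R)$ and in many larger determinacy models, the ultrapower map $i_U$ of an ultrafilter on an ordinal acts on $\HOD$ as the branch embedding of an iteration tree. They left the structure of this tree open, and a first question about it is how far it can move a given ordinal. In the other direction, Sargsyan showed that a total extender of a mouse limit whose critical point is a cutpoint is absorbed by an ultrafilter on that point \cite[Theorem 1.3]{JSS}. Bounds on ultrapowers therefore control both the trees and the extender sequence of $\HOD$. Jackson gave the expected bound for ultrafilters on a limit of Suslin cardinals of uncountable cofinality \cite[Theorem 1.4]{JSS}, although in the singular case the argument there rests on a claim whose proof is deferred. The authors of \cite{JSS} ask for the analogous bound at the higher levels of projective-like hierarchies, and suggest that the full analysis of measures may not be needed.

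We prove the bound at every Suslin cardinal of uncountable cofinality. If $\kappa$ is such a cardinal and $\lambda$ is the next Suslin cardinal, then
\[
\lambda=\sup\{i_U(\kappa)\mid U\text{ is an ultrafilter on an ordinal}\},
\]
and the supremum is not attained. The Suslin cardinal following one of countable cofinality is its cardinal successor, so this gives a recursion for the Suslin cardinals that does not mention sets of reals. We deduce that there are exactly $\lambda$ ultrafilters on $\kappa$. For ultrafilters on $\omega_1$ we get more: every Suslin cardinal is closed under $i_U$.

The proof combines two features of the least $\Gamma$-Woodin cardinal of a coarse mouse, where $\Gamma$ is the class of $\kappa$-Suslin sets. By the chain condition of the extender algebra, the ordinals coded by generic reals form a set of size less than the Woodin cardinal. Consequently any structure on those ordinals appears before the genericity iteration becomes maximal, and up to that point the iteration has a $\kappa$-Suslin description. The use of the extender algebra to bound prewellorderings is due to Hjorth \cite{hjorth-coarse, hjorth-bounded}; see also \cite{sargsyan-pwo}. The reflection of facts about generic reals to a small part of a mouse goes back to \cite{hjorth-two}, and the distinction between short and maximal trees comes from the analysis of $\HOD$ \cite{hodas}. Unlike those arguments, ours needs no comparison of mice and no direct limit.

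We do not settle the full question raised in \cite{JSS}, which is whether every Suslin cardinal is closed under the ultrapowers by all ultrafilters on smaller ordinals. Nor do we identify the extenders used in the trees of \cite{GSS}; we only bound those on the main branch. \Cref{sec-prelim} collects the results we quote, and \cref{sec-main} contains the proofs.

\section{Preliminaries}\label{sec-prelim}

Our background theory is $\mathrm{ZF}+\mathrm{DC}+\AD^+$, which holds in $L(\R)$ if $\AD$ does. A real is an element of $\omega^\omega$.

\subsection{Suslin cardinals and ultrapowers}

Let $S(\gamma)$ be the class of $\gamma$-Suslin sets. A cardinal $\kappa$ is \emph{Suslin} if some set in $S(\kappa)$ is not in $S(\gamma)$ for any $\gamma<\kappa$. The class $S(\kappa)$ is closed under continuous preimages, $\exists^\R$, countable unions and intersections, and the quantifier ``for comeager many.'' It contains the $\boldsymbol\Pi^1_1$ sets if $\kappa$ is uncountable. We need the following parts of the classification of the Suslin cardinals, due to Kechris, Martin, Steel, and Jackson.

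\begin{thm}[{\cite[\S\S2--3]{jackson}, \cite{jackson-martin}}]\label{thm-suslin}
The Suslin cardinals are closed below their supremum. Suppose $\kappa<\lambda$ are consecutive Suslin cardinals.
\begin{enumerate}
\item The cardinal $\kappa^+$ is regular. If $\cf(\kappa)=\omega$, then $\lambda=\kappa^+$.
\item If $\cf(\kappa)>\omega$, then $\lambda$ is a limit cardinal of cofinality $\omega$. In this case $S(\kappa)$ is closed under wellordered unions, is not closed under complements, and has the scale property with norms into $\kappa$.
\item Every relation projective in a $\lambda$-Suslin set is Suslin and co-Suslin, and has a uniformization that is Suslin and co-Suslin.
\end{enumerate}
\end{thm}

Every ultrafilter $U$ on an ordinal is countably complete. We form its ultrapower using all functions in $V$ and write $i_U$ for the ultrapower map. For any set of ordinals $S$ and real $x$, this map restricts to an elementary embedding of $L[S,x]$ into $L[i_U(S),x]$. Since $\R\cap L[S,x]$ is countable, these two models have the same reals.

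\begin{thm}[{Kunen; Steel--Woodin. See \cite{jackson, steel-od}}]\label{thm-gch}
Let $\gamma<\Theta$ be an infinite cardinal. The set of ultrafilters on $\gamma$ is wellorderable, and every wellorderable family of subsets of $\gamma$ has size at most $\gamma$.
\end{thm}

The next statement combines Martin's theorem on weakly homogeneous trees with the Martin--Solovay construction.

\begin{thm}[{\cite{martin-woodin}, \cite{jackson}}]\label{thm-ms}
Suppose there is a Suslin cardinal above the cardinal $\kappa$, and let $A\in S(\kappa)$. There are ultrafilters $U_n$ on $\kappa$, for $n<\omega$, such that $\R\setminus A$ is $\theta$-Suslin for $\theta=\sup_n i_{U_n}(\kappa^+)$.
\end{thm}

\begin{thm}[{Becker--Kechris \cite{becker-kechris}, Harrington--Kechris \cite{harrington-kechris}}]\label{thm-tree}
Let $\kappa$ be a Suslin cardinal of uncountable cofinality. There are a tree $T$ on $\omega\times\kappa$ and a formula $\varphi$ with the following properties.
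\begin{enumerate}
\item Every subset of $\kappa$ has the form $\{\alpha<\kappa\mid L[T,z]\vDash\varphi[T,z,\alpha]\}$ for some real $z$.
\item The relation $\{(x,r)\in\R^2\mid r\in L[T,x]\}$ is $\kappa$-Suslin.
\end{enumerate}
\end{thm}

Here $T$ is the tree of a scale on a universal set for a good lightface pointclass $\Gamma$ whose boldface version is $S(\kappa)$, with first norm onto $\kappa$. By the Coding Lemma, every subset of $\kappa$ is $\Gamma(z)$ in the codes for some $z$. The formula $\varphi$ says that the closed player wins the Becker--Kechris game associated with $T$, $z$, and $\alpha$. Part (2) holds because the reals of $L[T,x]$ are the members of $C_\Gamma(x)$; see \cite[\S3]{steel-mouse}. We identify $T$ with a set of ordinals.

Given such a $T$ and a countable transitive set $a$, let
\[
C(a)=P(a)\cap L(T,a),
\]
where $L(T,a)$ is the least inner model with $T$ and $a$ as elements. If $e:\omega\to a$ is onto and $b\subseteq a$, let $a_e$ be the real coding $\{(m,n)\mid e(m)\in e(n)\}$, and let $b_e$ be the real coding $e^{-1}[b]$.

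\begin{lma}[{\cite[\S3]{steel-mouse}}]\label{lma-C}
For $b\subseteq a$, the following are equivalent:
\begin{enumerate}
\item $b\in C(a)$;
\item $b_e\in L[T,a_e]$ for every surjection $e:\omega\to a$;
\item $b_e\in L[T,a_e]$ for comeager many $e\in a^\omega$.
\end{enumerate}
In particular, the relation $b\in C(a)$ is $\kappa$-Suslin in the codes.
\end{lma}

\begin{proof}
The model $L[T,a_e]$ contains $a$ and $e$, so (1) implies (2). Clearly (2) implies (3). Given (3), choose $e$ and $e'$ in the comeager set that are mutually generic over $L(T,a)$. Then $b\in L(T,a)[e]\cap L(T,a)[e']=L(T,a)$. The last sentence follows from (3) and \cref{thm-tree}.
\end{proof}

Finally, we use Moschovakis's Coding Lemma in the following form.

\begin{lma}[{\cite[\S7D]{moschovakis}}]\label{lma-coding}
Let $\psi$ map a set of reals onto a set of ordinals $Z$, and put $x\prec x'$ if $\psi(x)<\psi(x')$. For every $f:Z^n\to P(\R)$ there is a set $K$, which is $\Sigma^1_1$ in $\prec$ and a real parameter, such that
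\begin{enumerate}
\item if $(\vec x,u)\in K$, then each $x_k$ is in the domain of $\psi$ and $u\in f(\psi(\vec x))$, and
\item if $f(\vec\gamma)\neq\emptyset$, then there is $(\vec x,u)\in K$ with $\psi(\vec x)=\vec\gamma$.
\end{enumerate}
\end{lma}

\subsection{Coarse mice}

A short extender $E$ is \emph{nice} if its length $\lh(E)$ is inaccessible and $V_{\lh(E)}$ is contained in its ultrapower. All of our iteration trees are normal, use nice extenders of strictly increasing lengths, and have wellfounded models. A tree $\T$ on $N$ is \emph{based on} $V_\delta^N$ if each $E_\alpha$ has rank less than $i_{0,\alpha}(\delta)$. For $\T$ of limit length, let
\[
\delta(\T)=\sup_\alpha\lh(E_\alpha)\quad\text{and}\quad M(\T)=\bigcup_\alpha V^{M_\alpha}_{\lh(E_\alpha)}.
\]
If $b$ is a cofinal wellfounded branch, then $M(\T)=V^{M_b}_{\delta(\T)}$. If in addition $\T$ is based on $V_\delta^N$, then $\delta(\T)\le i_b(\delta)$.

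Suppose $W=V_\eta^R$ for a transitive model $R$ of ZFC, and write $W_\nu$ for $V_\nu^R$. Given $X\subseteq W$, we say $\mu$ is \emph{$X$-strong in $W$} if for every $\nu<\eta$ there is a nice extender $E\in W$ with critical point $\mu$ such that
\[
\lh(E)\geq\nu\quad\text{and}\quad i_E(X\cap W_\mu)\cap W_\nu=X\cap W_\nu.
\]

\begin{thm}[{Martin--Steel \cite[\S2]{martin-steel}; cf.\ \cite[Theorem 6.10]{steel-outline}}]\label{thm-zipper}
Let $b$ and $c$ be distinct cofinal wellfounded branches of $\T$. If $X\subseteq M(\T)$ belongs to both $M_b$ and $M_c$, then some cardinal is $X$-strong in $M(\T)$.
\end{thm}

\begin{thm}[{Woodin; see \cite[\S10]{steel-derived}}]\label{thm-capture}
Let $B$ be Suslin and co-Suslin. There are a countable transitive model $N$ of ZFC, a Woodin cardinal $\delta^*$ of $N$, a strategy $\Lambda$ for countable trees based on $V^N_{\delta^*}$, and a tree $T_B\in N$ with the following property. Whenever $i:N\to R$ is an iteration map by $\Lambda$ and $g\subseteq\Col(\omega,i(\delta^*))$ is $R$-generic,
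\[
B\cap R[g]=p[i(T_B)]\cap R[g].
\]
\end{thm}

A \emph{formula} is an infinitary propositional formula built from the atoms ``$\dot x(m)=n$'' by negation and by disjunction of sets of formulas. The \emph{axioms} of $W=V_\eta^R$ are the formulas
\[
\phi\to\bigvee X,
\]
where $E\in W$ is a nice extender with critical point $\mu$, $X\in W$ is a set of formulas contained in $W_\mu$, and $\phi\in i_E(X)\cap W_{\lh(E)}$.

\begin{thm}[{Woodin; see \cite[\S7.2]{steel-outline}}]\label{thm-genericity}
Let $N,\delta^*,\Lambda$ be as in \cref{thm-capture}, let $\delta\le\delta^*$ be a limit ordinal, and let $x$ be a real. There is a countable tree by $\Lambda$, based on $V_\delta^N$, with last model $R$ and iteration map $i$, such that $x$ satisfies the axioms of $V^R_{i(\delta)}$.
\end{thm}

As usual, at each step one uses an extender $E$ that induces an axiom false of $x$. Minimizing first $\lh(E)$ and then $i_E(\lh(E))$ makes the lengths increase. The standard termination argument applies because $\omega_1$ is measurable.

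\section{Main theorems}\label{sec-main}

Until further notice, fix consecutive Suslin cardinals $\kappa<\lambda$ with $\cf(\kappa)>\omega$, together with $T$, $\varphi$, and $C$ as above. Note that $S(\gamma)\subseteq S(\kappa)$ for every $\gamma<\lambda$.

\subsection{Short trees}

\begin{defn}
A countable set $W$ is a \emph{Woodin universe} if $W=V_\eta^R$ for a transitive model $R$ of ZFC such that $C(W)\subseteq R$, and for every $X\in C(W)$ some cardinal is $X$-strong in $W$.
\end{defn}

The height of a Woodin universe is a limit of its inaccessible cardinals. Every member of $C(W)$ of rank less than that height belongs to $W$.

The following proposition is the source of our $\kappa$-Suslin representations. The function $F$ in it may be much more complicated than any $\kappa$-Suslin set.

\begin{prp}\label{prp-short}
Let $F:\R\to\R$ have a Suslin and co-Suslin graph, and let $z$ be a real. There is a set of reals $Y$ with the following properties.
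\begin{enumerate}
\item The graph of $F\restriction Y$ is $\kappa$-Suslin.
\item For every real $x$ there is a Woodin universe $W$ such that $z\in W$, $x$ satisfies the axioms of $W$, and every element of $W$ is coded by a real in $Y$.
\end{enumerate}
\end{prp}

\begin{proof}
By \cref{thm-suslin}(3) and \cref{thm-tree}(2), we may enlarge the values of $F$ so that $F(x)$ also codes $z$ and a list of all the reals of $L[T,x]$. Apply \cref{thm-capture} to
\[
B=\{(x,m,n)\mid F(x)(m)=n\}
\]
to obtain $N,\delta^*,\Lambda,T_B$. If $i:N\to R$ is an iteration map by $\Lambda$ and $g\subseteq\Col(\omega,i(\delta^*))$ is generic, then $R[g]$ is closed under $F$ and defines $F\restriction R[g]$ from $i(T_B)$. By absoluteness $N$ itself is closed under $F$, so $z\in N$.

\medskip\noindent
\emph{Claim 1. Let $i:N\to R$ be an iteration map by $\Lambda$, and let $a=V_\eta^R$ with $\eta\le i(\delta^*)$. Then $C(a)\subseteq R$, and $C(a)$ is uniformly definable over $R$ from $a$, $i(\delta^*)$, and $i(T_B)$.}

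\smallskip
Suppose $b\in C(a)$. For any generic $g$ and any surjection $e:\omega\to a$ in $R[g]$, the real $b_e$ is listed by $F(a_e)$, by \cref{lma-C}. Thus $b\in R[g]$. Applying this to two mutually generic filters gives $b\in R$. Moreover, $R$ satisfies
\begin{quote}
$\Col(\omega,i(\delta^*))$ forces that for every surjection $e:\omega\to a$, the real $b_e$ is listed by $F(a_e)$.
\end{quote}
Conversely, suppose $R$ satisfies this statement for some $b\subseteq a$. Every $e$ that is $\Col(\omega,a)$-generic over $R$ lies in some $R[g]$, so $b_e\in L[T,a_e]$ for comeager many $e$. Hence $b\in C(a)$, which proves the claim.

\medskip
By Claim 1, $V^N_{\delta^*}$ is a Woodin universe. Let $\delta$ be least such that $V_\delta^N$ is a Woodin universe. By the definability in Claim 1, whenever $i:N\to R$ is an iteration map by $\Lambda$, the ordinal $i(\delta)$ is the least $\eta$ such that $V_\eta^R$ is a Woodin universe.

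Let $\T$ be a countable tree on $N$ of successor length, based on $V_\delta^N$ but not assumed to be by $\Lambda$. Call $\T$ \emph{short} if for every limit $\xi<\lh(\T)$ there is a set
\[
X\in C(M(\T\restriction\xi))\cap M_\xi
\]
such that no cardinal is $X$-strong in $M(\T\restriction\xi)$. The set of codes of short trees is $\kappa$-Suslin. Indeed, being a tree with wellfounded models is a $\boldsymbol\Pi^1_1$ condition, and the remaining requirement is built from Borel conditions and the relation of \cref{lma-C} by countable unions and intersections.

\medskip\noindent
\emph{Claim 2. Every short tree is by $\Lambda$.}

\smallskip
Suppose $\xi$ is a limit and $\T\restriction\xi$ is by $\Lambda$. Let $b=\Lambda(\T\restriction\xi)$, and let $X$ witness shortness at $\xi$. By Claim 1, $X\in M_b$. Since also $X\in M_\xi$, \cref{thm-zipper} gives $b=[0,\xi)_\T$. The claim follows by induction.

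\medskip\noindent
\emph{Claim 3. Let $\T$ be a tree by $\Lambda$ of countable length $\vartheta+1$, based on $V_\delta^N$. Every element of $V^{M_\vartheta}_{i_{0,\vartheta}(\delta)}$ belongs to $V^{M_\alpha}_{i_{0,\alpha}(\delta)}$ for some $\alpha\le\vartheta$ such that $\T\restriction\alpha+1$ is short.}

\smallskip
Let $\xi\le\vartheta$ be a limit, so that $\delta(\T\restriction\xi)\le i_{0,\xi}(\delta)$. If the inequality is strict, then $M(\T\restriction\xi)$ is not a Woodin universe, by the minimality of $i_{0,\xi}(\delta)$. In that case Claim 1 provides a witness to shortness at $\xi$. If equality holds, then $\xi=\vartheta$, because $E_\xi$ would need to have length at least $\delta(\T\restriction\xi)$ and less than $i_{0,\xi}(\delta)$.

So there are two possibilities. Either $\T$ is short, and we take $\alpha=\vartheta$. Or $\vartheta$ is a limit, $\T\restriction\alpha+1$ is short for all $\alpha<\vartheta$, and
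\[
V^{M_\vartheta}_{i_{0,\vartheta}(\delta)}=M(\T\restriction\vartheta)\subseteq\bigcup_{\alpha<\vartheta}V^{M_\alpha}_{i_{0,\alpha}(\delta)}.
\]
This proves the claim.

\medskip
Let $Y$ be the set of reals that belong to some $R[g]$, where $R$ is the last model of a short tree with iteration map $i$, and $g\subseteq\Col(\omega,i(\delta^*))$ is $R$-generic. By Claim 2, we have $x\in Y$ and $F(x)=y$ if and only if there are such a tree and generic with $x\in R[g]$ and $(x,m,y(m))\in p[i(T_B)]$ for all $m$. This is a $\kappa$-Suslin condition, which proves (1).

For (2), apply \cref{thm-genericity} to $x$ and $\delta$, and let $W=V^R_{i(\delta)}$. This is a Woodin universe containing $z$, and $x$ satisfies its axioms. By Claim 3, every element of $W$ is hereditarily countable in one of the generic extensions used to define $Y$, and so has a code in $Y$.
\end{proof}

\subsection{Tame norms}

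\begin{defn}
A set of ordinals $S$ is \emph{tame} if $\R\cap L[S,x]\subseteq L[T,x]$ for every real $x$. A \emph{tame norm} is a function $\psi$ from a set of reals into the ordinals for which there are a tame $S$, finitely many ordinals $\vec\xi$, and a formula $\chi$ of set theory such that for all reals $x$ and ordinals $\gamma$,
\[
\psi(x)=\gamma\iff L[S,x]\vDash\chi[S,x,\gamma,\vec\xi\,].
\]
\end{defn}

The set $T$ is tame. If $S$ is tame, then so is $i_U(S)$ for any ultrafilter $U$ on an ordinal. By \cref{lma-C}, if $S$ is tame and $a$ is countable and transitive, then $P(a)\cap L(S,a)\subseteq C(a)$.

Suppose $S$ is tame and $W$ is a Woodin universe, and let $M=L(S,W)$. Let $\B$ be the set of formulas $\phi\in W$ that are true of some real satisfying the axioms of $W$. Put $\phi\le\phi'$ if $\phi\wedge\neg\phi'\notin\B$. By $\Sigma^1_1$-absoluteness between $V$ and the $\Col(\omega,W)$-generic extensions of $M$, we have $\B\in M$. Let $\dot x$ be the canonical $\B$-name for the real determined by the atoms. We recall Woodin's chain condition argument, in a form that does not require choice in $M$.

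\begin{lma}[Woodin]\label{lma-algebra}
Let $W$, $M$, and $\B$ be as above.
\begin{enumerate}
\item For every $D\subseteq\omega\times\B$ in $M$ there is an inaccessible cardinal $\mu$ of $W$ with the following property. If $(n,\phi)\in D$ and $x$ satisfies $\phi$ and the axioms of $W$, then $x$ satisfies some $\phi'$ with $(n,\phi')\in D\cap W_\mu$.
\item If $x$ satisfies the axioms of $W$, then $G_x=\{\phi\in\B\mid x\vDash\phi\}$ is $M$-generic, and it interprets $\dot x$ as $x$.
\end{enumerate}
\end{lma}

\begin{proof}
Since $D\in C(W)$, some $\mu$ is $D$-strong in $W$. Given $(n,\phi)\in D$, let
\[
X=\{\phi'\mid(n,\phi')\in D\cap W_\mu\}.
\]
This set belongs to $W$. Choose $E$ witnessing the $D$-strongness of $\mu$ past the rank of $(n,\phi)$. Then $\phi\in i_E(X)\cap W_{\lh(E)}$, so $\phi\to\bigvee X$ is an axiom. This proves (1).

For (2), let $D\in M$ be dense in $\B$. By (1) there is a $\mu$ such that every member of $D$ is incompatible with $\neg\bigvee(D\cap W_\mu)$. That formula is therefore not in $\B$, so it is false of $x$. Hence $G_x$ meets $D$.
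\end{proof}

All of our upper bounds come from the next theorem.

\begin{thm}\label{thm-tame}
The range of a tame norm has order type less than $\lambda$.
\end{thm}

\begin{proof}
Suppose not. Restricting a tame norm to the reals with values below a fixed ordinal gives another tame norm. So there is a tame norm $\psi$, defined from some tame $S$, whose range $Z$ has order type exactly $\lambda$. Fix $A\in S(\lambda)\setminus S(\kappa)$. We will show that $A$ is $\kappa$-Suslin.

By a \emph{graph} we mean a set $G$ of triples $(p,u,q)$ with $u\in\omega^{<\omega}$. We call these triples \emph{edges}, and we call $p$ and $q$ \emph{vertices}. Let $p[G]$ be the set of reals $y$ for which there is a sequence $\langle p_n\mid n<\omega\rangle$ with
\[
(p_n,y\restriction n,p_{n+1})\in G\quad\text{for all }n.
\]
Take a tree on $\omega\times\lambda$ projecting to $A$, and identify its nodes with elements of $Z$. Put $(p,u,q)\in G$ when $q$ is an immediate extension of $p$ and $u$ is the first coordinate of $p$. Then $G$ has its vertices in $Z$, and $p[G]=A$.

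Apply \cref{lma-coding} to the function $f(p,q)=\{u\mid(p,u,q)\in G\}$. We obtain a real $z$ and a set
\[
K=\{(x,x',u)\mid\exists v\,P(x,x',u,v)\},
\]
where $P$ is arithmetical in $\prec$ and $z$. Call a real $w=\langle x,x',u,v\rangle$ an \emph{edge code} if $P(x,x',u,v)$ holds, and in this case let $e(w)=(\psi(x),u,\psi(x'))$. By the choice of $K$, the map $e$ sends the edge codes onto $G$. Because $\psi$ is a tame norm, the statement ``$w$ is an edge code and $e(w)=t$'' is absolute between $V$ and any inner model containing $S$, $z$, and $w$.

Let $F$ be the characteristic function of the set of reals that code a countable graph $H$ with $p[H]\subseteq A$. The function $F$ is projective in $A$, so \cref{prp-short} applies to $F$ and $z$. Let $Y$ be the resulting set.

\medskip\noindent
\emph{Claim. For every $y\in A$ there is a graph $H$, coded by a real in $Y$, such that $y\in p[H]\subseteq A$.}

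\smallskip
Choose edges $t_n=(p_n,y\restriction n,p_{n+1})$ of $G$ witnessing that $y\in p[G]$. Let $x$ be a real whose $n$th coordinate $(x)_n$ is an edge code for $t_n$. Let $W$ be a Woodin universe for $x$ as in \cref{prp-short}(2), and form $M=L(S,W)$ and $\B$. Note that $z\in M$.

Working in $M$, let $D$ be the set of pairs $(n,\phi)$ such that for some triple $t\in M$,
\[
\phi\Vdash_\B\text{``$(\dot x)_n$ is an edge code and $e((\dot x)_n)=\check t$.''}
\]
This triple is unique, and we denote it by $t(n,\phi)$. It is an edge of $G$. To see this, take any real $x'$ satisfying $\phi$ and the axioms of $W$. By \cref{lma-algebra}(2), the forced statement holds of $x'$ in $M[G_{x'}]$, and hence in $V$.

Let $\mu$ be as in \cref{lma-algebra}(1), and put
\[
G'=\{t(n,\phi)\mid(n,\phi)\in D\cap W_\mu\}.
\]
Then $G'\in M$ and $G'\subseteq G$. Fix $n$. Since $(x)_n$ is an edge code in $M[G_x]$, there is $\phi\in G_x$ with $(n,\phi)\in D$. By the choice of $\mu$, there is also $\phi'\in G_x$ with $(n,\phi')\in D\cap W_\mu$. Necessarily $t(n,\phi')=t_n$. Thus every $t_n$ belongs to $G'$, and so $y\in p[G']\subseteq A$.

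In $M$, the vertex set of $G'$ is the range of a function defined on $(D\cap W_\mu)\times2$. Replacing each vertex by its preimage yields an isomorphic graph $H\in M$ of rank less than $\mu+\omega$. Since $H\in C(W)$ and its rank is below the height of $W$, we have $H\in W$. Therefore $H$ has a code in $Y$. As $p[H]=p[G']$, the claim is proved.

\medskip
By the claim, $y\in A$ if and only if there is a real $c\in Y$ such that $F(c)=1$ and $y$ is in the projection of the graph coded by $c$. The graph of $F\restriction Y$ is $\kappa$-Suslin, and the last condition is $\Sigma^1_1$. Hence $A\in S(\kappa)$, a contradiction.
\end{proof}

\subsection{Ultrapowers of Suslin cardinals}

\begin{lma}\label{lma-ultrapower-norm}
If $U$ is an ultrafilter on $\kappa$, then there is a tame norm with range $i_U(\kappa)$.
\end{lma}

\begin{proof}
Using G\"odel pairing, regard the set defined by $\varphi$ in $L[T,z]$ as a relation $f_z\subseteq\kappa\times\kappa$. By \cref{thm-tree}(1), every function from $\kappa$ to $\kappa$ is of the form $f_z$. When $f_z$ is such a function, let $\psi(z)=[f_z]_U$. The range of $\psi$ is $i_U(\kappa)$.

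The map $i_U$ is elementary from $L[T,z]$ to $L[i_U(T),z]$. So $\psi(z)=\gamma$ if and only if the relation on $i_U(\kappa)$ defined by $\varphi$ from $i_U(T)$ and $z$ in $L[i_U(T),z]$ is a total function sending $[\id]_U$ to $\gamma$. Since $i_U(T)$ is tame, $\psi$ is a tame norm.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm-main}
Let $\kappa<\lambda$ be consecutive Suslin cardinals with $\cf(\kappa)>\omega$.
\begin{enumerate}
\item For every ultrafilter $U$ on an ordinal, $i_U(\kappa)<\lambda$.
\item $\lambda=\sup\{i_U(\kappa)\mid U\text{ is an ultrafilter on }\kappa\}$.
\end{enumerate}
\end{thm}

\begin{proof}
For ultrafilters on $\kappa$, part (1) follows from \cref{thm-tame} and \cref{lma-ultrapower-norm}.

Now let $U$ be an ultrafilter on an arbitrary ordinal $\theta$. For each $\eta=[g]_U<i_U(\kappa)$, where $g:\theta\to\kappa$, let
\[
Y_\eta=\{[h\circ g]_U\mid h:\kappa\to\kappa\}.
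\]
This set depends only on $\eta$. Its order type is $i_D(\kappa)$, where $D=g_*U$ is an ultrafilter on $\kappa$. So its order type is less than $\lambda$.

We claim that every countable subset of $i_U(\kappa)$ is contained in some $Y_\eta$. Suppose $g_n:\theta\to\kappa$ for $n<\omega$. The set of sequences $\langle g_n(\alpha)\mid n<\omega\rangle$, for $\alpha<\theta$, is a wellorderable subset of $\kappa^\omega$. By \cref{thm-gch} it has size at most $\kappa$. Enumerate it, and let $g(\alpha)$ be the index of the sequence associated with $\alpha$. Then each $g_n$ has the form $h_n\circ g$, so every $[g_n]_U$ belongs to $Y_{[g]_U}$.

Suppose towards a contradiction that $\lambda\le i_U(\kappa)$. Let $Q$ be any tree on $\omega\times\lambda$, and let $Q_\eta$ consist of its nodes whose ordinals all lie in $Y_\eta$. By the claim,
\[
p[Q]=\bigcup_{\eta<i_U(\kappa)}p[Q_\eta].
\]
Each $p[Q_\eta]$ is $\gamma$-Suslin for some $\gamma<\lambda$, and so is $\kappa$-Suslin. Since $S(\kappa)$ is closed under wellordered unions, $p[Q]$ is $\kappa$-Suslin. Thus $S(\lambda)=S(\kappa)$, a contradiction. This proves (1).

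For (2), suppose the supremum is some $\rho<\lambda$. If $U$ is an ultrafilter on $\kappa$, then $i_U$ is continuous at the regular cardinal $\kappa^+$. Also $|i_U(\gamma)|\le|i_U(\kappa)|$ for every $\gamma<\kappa^+$. Hence $i_U(\kappa^+)\le\rho^+$, and $\rho^+<\lambda$ because $\lambda$ is a limit cardinal. By \cref{thm-ms}, the complement of every $\kappa$-Suslin set is $\rho^+$-Suslin, and therefore $\kappa$-Suslin. This contradicts \cref{thm-suslin}(2).
\end{proof}

\begin{cor}\label{cor-count}
Let $\kappa<\lambda$ be consecutive Suslin cardinals with $\cf(\kappa)>\omega$. There are exactly $\lambda$ ultrafilters on $\kappa$.
\end{cor}

\begin{proof}
Let $U$ be an ultrafilter on $\kappa$. The subset of $\kappa$ defined by $\varphi$ in $L[T,z]$ belongs to $U$ if and only if
\[
L[i_U(T),z]\vDash\varphi[i_U(T),z,[\id]_U].
\]
By \cref{thm-tree}(1), the pair $(i_U(T),[\id]_U)$ therefore determines $U$. By \cref{thm-main}(1), this pair is coded by a subset of $\lambda$. Both parts of \cref{thm-gch} now show that there are at most $\lambda$ ultrafilters on $\kappa$.

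For the lower bound, fix $U$. For $f:\kappa\to\kappa$, push $U$ forward along the map $\alpha\mapsto(\alpha,f(\alpha))$. The resulting ultrafilter on $\kappa\times\kappa$ depends only on $[f]_U$, and it contains the graph of $f'$ exactly when $[f']_U=[f]_U$. So there are at least $|i_U(\kappa)|$ ultrafilters on $\kappa$. Since $\lambda$ is a limit cardinal, \cref{thm-main}(2) finishes the proof.
\end{proof}

\subsection{The club filter and iteration trees on $\HOD$}

\Cref{thm-main} bounds the image of $\kappa$, but not the images of the ordinals between $\kappa$ and $\lambda$. For ultrafilters on $\omega_1$ we can bound these as well.

\begin{lma}\label{lemma-omega1}
Let $U$ be an ultrafilter on $\omega_1$. If an ordinal $\xi$ is the range of a tame norm, then so is $i_U(\xi)$.
\end{lma}

\begin{proof}
Let $\psi$ be a tame norm with range $\xi$, defined from $S$. Let $\langle K_u\mid u\in\R\rangle$ be the sections of a universal $\Sigma^1_2$ set, viewed as subsets of $\R^2$. For a real $u$, define a partial function $F_u$ on $\omega_1$ as follows. We set $F_u(\alpha)=\gamma$ if $\Col(\omega,\alpha)$ forces over $L[S,u]$ that there is a pair $(y,x)\in K_u$ such that $y$ codes a wellorder of type $\alpha$, and that $\psi(x)=\gamma$ for every such pair. The function $F_u$ is uniformly definable over $L[S,u]$ from $S$, $u$, $\omega_1^V$, and the ordinal parameters of $\psi$.

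Every $F:\omega_1\to\xi$ is of the form $F_u$. Indeed, apply \cref{lma-coding} to the usual norm on the set of wellorders of subsets of $\omega$. We obtain a real $u$ such that every $(y,x)\in K_u$ satisfies $\psi(x)=F(|y|)$, and every $\alpha<\omega_1$ equals $|y|$ for some $(y,x)\in K_u$. The $\Col(\omega,\alpha)$-generic extensions of $L[S,u]$ exist in $V$. By Shoenfield absoluteness, each of them contains a pair $(y,x)\in K_u$ with $|y|=\alpha$, and is correct about membership in $K_u$. Each also computes $\psi$ correctly. Hence $F_u(\alpha)=F(\alpha)$.

When $F_u$ is a total function from $\omega_1$ to $\xi$, let $\psi'(u)=[F_u]_U$. The range of $\psi'$ is $i_U(\xi)$. By elementarity, $\psi'(u)=i_U(F_u)([\id]_U)$ is uniformly definable over $L[i_U(S),u]$ from $i_U(S)$, $u$, and fixed ordinals. So $\psi'$ is a tame norm.
\end{proof}

We now release the fixed pair $\kappa<\lambda$.

\begin{thm}\label{thm-club}
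Let $U$ be an ultrafilter on $\omega_1$, and let $\lambda$ be any Suslin cardinal. Then $i_U(\xi)<\lambda$ for all $\xi<\lambda$. If $U$ is nonprincipal, then $i_U(\lambda)=\lambda$ if and only if $\cf(\lambda)\neq\omega_1$.
\end{thm}

\begin{proof}
We prove the first assertion by induction on $\lambda$. It is clear if $\lambda=\omega$ or $\lambda$ is a limit of Suslin cardinals. Otherwise, let $\kappa$ be the preceding Suslin cardinal.

Suppose $\cf(\kappa)=\omega$, so that $\lambda=\kappa^+$. By the induction hypothesis and countable completeness, $i_U(\kappa)=\kappa$. Hence $|i_U(\xi)|\le\kappa$ for every $\xi<\kappa^+$.

Suppose $\cf(\kappa)>\omega$, and let $\xi<\lambda$. By \cref{thm-main}(2) there is an ultrafilter $D$ on $\kappa$ with $\xi\le i_D(\kappa)$. By \cref{lma-ultrapower-norm} and \cref{lemma-omega1}, the ordinal $i_U(i_D(\kappa))$ is the range of a tame norm. It is less than $\lambda$ by \cref{thm-tame}, and therefore so is $i_U(\xi)$.

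The second assertion follows, since for nonprincipal $U$ the map $i_U$ is discontinuous exactly at the ordinals of cofinality $\omega_1$.
\end{proof}

Finally, we translate these bounds into statements about iteration trees. Assume in addition that either $V=L(\R)$, or $\AD_\R+V=L(P(\R))$ holds together with hod pair capturing. By the main theorems of \cite{GSS}, for each ultrafilter $U$ on an ordinal there is a normal iteration tree $\T_U$ on $\HOD$ with a cofinal non-dropping branch $b$ such that $i_b=i_U\restriction\HOD$. Suppose $\alpha+1\in b$, and let $\beta$ be its tree predecessor. Let $\mu_\alpha$ be the critical point of $E_\alpha$, and let $\lambda_\alpha=i_{\beta,\alpha+1}(\mu_\alpha)$.

\begin{cor}\label{cor-trees}
Let $U$ be an ultrafilter on an ordinal, and let $\alpha+1\in b$.
\begin{enumerate}
\item If $\kappa<\lambda$ are consecutive Suslin cardinals, $\cf(\kappa)>\omega$, and $\mu_\alpha\le\kappa$, then $\lambda_\alpha<\lambda$.
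\item If $U$ is an ultrafilter on $\omega_1$, for instance the club filter, then there is no Suslin cardinal in the interval $(\mu_\alpha,\lambda_\alpha]$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\mu_\alpha\le i_{0,\beta}(\mu_\alpha)$, we have
\[
\lambda_\alpha\le i_{\beta,b}(\mu_\alpha)\le i_{\beta,b}(i_{0,\beta}(\mu_\alpha))=i_U(\mu_\alpha).
\]
Now apply \cref{thm-main}(1) for the first assertion and \cref{thm-club} for the second.
\end{proof}

\end{document}
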